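\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\catA}{\mathcal{A}}
\newcommand{\catB}{\mathcal{B}}
\newcommand{\catE}{\mathcal{E}}
\newcommand{\catF}{\mathcal{F}}
\newcommand{\den}{\mathcal{D}}
\newcommand{\baseS}{\mathcal{S}}
\newcommand{\thT}{\mathbb{T}}
\newcommand{\thU}{\mathbb{U}}
\newcommand{\thK}{\mathbb{K}}
\newcommand{\thR}{\mathbb{R}}
\newcommand{\thone}{\mathrm{1\!\!1}}
\newcommand{\AU}{\mathbf{AU}}
\newcommand{\AUpres}[1]{\AU\langle #1\rangle}
\newcommand{\pres}[2]{#1\langle #2\rangle}
\newcommand{\Mod}[2]{{#1\text{-}\mathbf{Mod}(#2)}}
\newcommand{\Con}{\mathfrak{Con}}
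\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\List}{\mathop{\mathsf{List}}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\ock}{\omega_1^{\mathrm{CK}}}

\begin{document}

\title{Sites for arithmetic universes, and the ordinal $\omega^\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The exact relation between classifying arithmetic universes (AUs) and classifying toposes is determined.

  Over any base AU, every context extension is presented by an internal site,
  and its classifying AU is a category of fractions of the presheaves.
  A monic is inverted iff it has a geometric derivation of height less than $\omega^\omega$.

  Over a base topos, the classifying topos is a further category of fractions,
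  and the two agree iff closure under the covers is complete at a stage below $\omega^\omega$.
  In particular, every Grothendieck topos is a finitely presented AU over its base.
  For the completion of a normed space the two classifiers agree iff the dimension is finite.
  Imposing all the finitary laws that hold in Grothendieck toposes replaces $\omega^\omega$ by $\ock$.

  As a base-free application, the real line is exponentiable in the 2-category $\Con$ of contexts.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Vickers has proposed~\cite{Vic99} that arithmetic universes (AUs) might take over the role of Grothendieck toposes as generalized spaces.
Their structure is finitary, and no base topos is needed to supply infinite colimits.
The proposal was given a precise form in~\cite{Vic19}.
A space is presented by a finite sketch $\thT$, a \emph{context}, and its category of sheaves is replaced by the AU $\AUpres{\thT}$ that the sketch generates.
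More generally~\cite{Vic17}, a context extension $\thT_0\subset\thT_1$ is a family of spaces.
Each model $M$ of $\thT_0$ in a topos $\baseS$ determines a member of the family, with classifying topos $\baseS[\thT_1/M]$.

The proposal depends on the answer to a basic question.
\emph{How much is lost when the topos is replaced by the AU?}
It has been hard to approach, because the topos is constructed from sheaves and the AU from syntax.

One loss is clear from G\"odel's Theorem.
$\AUpres{\thT}$ is recursively presented, so if it is non-degenerate it misses some truths of arithmetic.
However, that is a weakness of the base, and tells us little about spaces.
For a fair comparison both sides should be given the same base.
We therefore consider the AU $\pres{\baseS}{\thT_1/M}$ got by freely adjoining to $\baseS$ a model of $\thT_1$ that extends $M$, and the canonical AU-functor
\[
  K\colon \pres{\baseS}{\thT_1/M}\to\baseS[\thT_1/M].
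\]

Our answer is that \emph{arithmetic logic is geometric logic with the heights of derivations restricted to be less than $\omega^\omega$.}
In more detail:
\begin{itemize}
\item
  Over any base AU, the classifying AU of a context extension is got from the presheaves on an internal category by inverting one monic (Theorem~\ref{thm:Sites}).
  This includes $\AUpres{\thT}$ itself.
\item
  When a monic is inverted in an AU, the other monics that become invertible are exactly those derivable from it with ranks in $\omega^k$, for some $k$ (Theorem~\ref{thm:Subspace}).
\item
  $K$ is always a localization, so no objects are lost.
  It is an equivalence iff closure under the covers is complete after $\omega^k$ steps, for some $k$ (Theorem~\ref{thm:Comparison}).
\end{itemize}

\emph{What is kept:}
Every bounded $\baseS$-topos is a classifying AU over $\baseS$, and the geometric morphisms are just the AU-functors under $\baseS$ (Corollary~\ref{cor:Embed}).
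$K$ is an equivalence for sites with finite covers, and for the usual presentation of Euclidean space.
Even with no base topos, the real line has the Heine--Borel property, and $\Con$ has function spaces $\thT^{\thR}$ for all contexts $\thT$ (Theorem~\ref{thm:Exp}).

\emph{What is lost:}
$K$ is not faithful for Hilbert space or for Baire space, even when the base is $\Set$ (Proposition~\ref{prop:Metric}).
No strengthening of the AU axioms can repair this.
If we impose every finitary law that is valid in Grothendieck toposes, then the bound moves from $\omega^\omega$ to exactly the Church--Kleene ordinal $\ock$ (Theorem~\ref{thm:Laws}), and those spaces need derivations of all countable heights.

\emph{Earlier work:}
The closest is that of Maietti and Vickers~\cite{MV12}.
They define a subspace of an AU by inverting a monic, represent the open and closed subspaces concretely, and analyse the Boolean algebra these generate.
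Theorem~\ref{thm:Subspace} gives a representation for all subspaces.
Section~\ref{sec:Fractions} adapts the quotients of pretoposes familiar from~\cite{Mak85}.
Section~\ref{sec:Presheaves} follows the classical proofs of Diaconescu's Theorem~\cite{Dia75} and of the existence of object classifiers~\cite{JW78}.
In both places the additional work is for list objects.
The operator $d$ of Section~\ref{sec:Toposes} is the usual one for generating a local operator; see~\cite[A4.5]{Joh02} and, for a reading in terms of oracles,~\cite{AB26}.
The ordinal $\omega^\omega$ is well known as that of $\Sigma_1$-induction~\cite{Min73}, and the connection between AUs and $\Sigma_1$-induction is discussed in~\cite{SY26}.
We shall not use any results from that ordinal analysis.

\emph{Note on conventions:}
Composition is in applicational order.
A \emph{topos} is an elementary topos with natural numbers object, and a \emph{Grothendieck topos} is one bounded over $\Set$.
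The metatheory is classical, with choice and with universes to deal with size.
The letter $k$ always denotes an external natural number.

\section{Arithmetic universes}\label{sec:AUs}

An AU is a pretopos with parametrized list objects.
AU-functors preserve finite limits, finite colimits and list objects up to isomorphism, and with all natural transformations they form a 2-category $\AU$.
We use the following facts from~\cite{Mai10,MV12,Vic19}.
\begin{itemize}
\item
  Slices of AUs are AUs. Pullback functors are AU-functors, and so are the functors between slices induced by an AU-functor.
\item
  The equivalence relation generated by a relation $R$ is constructed from the lists whose consecutive entries are related by $R$ or its converse.
  Hence a pretopos functor that preserves list objects is an AU-functor.
\item
  For AU-functors $F,G\colon\catE\to\catB$, the comma category $F\downarrow G$ is an AU with strict projections.
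\end{itemize}

We reason in the internal coherent logic, treating subobjects as predicates.
We have primitive recursion on $N=\List(1)$, and induction for any $\Phi\subseteq N\times Q$.
Hypotheses that do not mention the induction variable can be absorbed into the parameter object $Q$.
By induction, a list is determined by its length and its entries, and we have \emph{finite choice:}
witnesses that exist for each $i<n$ can be collected in a list.
We read ``for all $i<n$'' as the existence of such a list.

We order $N^k$ lexicographically, so that it represents $\omega^k$.

\begin{lemma}[Descent]\label{lem:Descent}
  In an AU, let $P\subseteq Q$ and $\Phi\subseteq N^k\times Q$ satisfy
  \[
    \Phi(\alpha,x)\vdash P(x)\vee\exists\beta<\alpha.\,\Phi(\beta,x).
  \]
  Then $\Phi(\alpha,x)\vdash P(x)$.
\end{lemma}
\begin{proof}
  We use induction on $k$, the case $k=0$ being trivial.
  For $k+1$, write $\alpha=(n,\alpha')$ and define
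  \begin{equation}\label{eq:Pprime}
    P'(n,x)\;\equiv\;P(x)\vee\exists n'<n.\,\exists\beta'.\,\Phi(n',\beta',x).
  \end{equation}
  The case $k$, applied to $P'\subseteq N\times Q$, gives $\Phi(n,\alpha',x)\vdash P'(n,x)$.
  Hence $P'(n+1,x)\vdash P'(n,x)$.
  Now take $(n,x)\in P'$ as parameter.
  Induction on $i$ gives $P'(\max(n-i,0),x)$, and for $i=n$ this is $P(x)$.
\end{proof}

Models of contexts are understood in the non-strict sense.

\begin{lemma}\label{lem:Classify}
  For a context $\thT$, evaluation at the generic model $M_G$ is an equivalence $\AU(\AUpres{\thT},\catB)\simeq\Mod{\thT}{\catB}$.
\end{lemma}
\begin{proof}
  Every model is isomorphic to a strict one~\cite[Section~4.2]{Vic19}, so evaluation is essentially surjective.
  Natural transformations $F\to G$ are the functors $\AUpres{\thT}\to F\downarrow G$ whose two projections are identities.
  These are automatically strict AU-functors.
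  They therefore correspond to strict models in $F\downarrow G$ lying over $(M_G,M_G)$, that is, to homomorphisms $FM_G\to GM_G$.
\end{proof}

In particular $\catA_0=\AUpres{\thone}$ is initial in $\AU$, in the bicategorical sense.

An AU \emph{under} $\catA$ is an AU-functor $p\colon\catA\to\catB$.
Morphisms under $\catA$ commute with the functors $p$ up to a specified isomorphism, and 2-cells respect those isomorphisms.
We write $\AU_{\catA}$ for this 2-category.
Let $\thT_0\subset\thT_1$ be a context extension, and $M$ a model of $\thT_0$ in $\catA$.
A model of $\thT_1/M$ in $\catB$ is a model of $\thT_1$ with an isomorphism from its $\thT_0$-reduct to $pM$; homomorphisms must respect the isomorphisms.
An AU $\catE$ under $\catA$ \emph{classifies} $\thT_1/M$ if it has a generic model, evaluation at which is an equivalence from $\AU_{\catA}(\catE,\catB)$ to the category of models in $\catB$, for all $\catB$.
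We then write it as $\pres{\catA}{\thT_1/M}$, or as $\pres{\catA}{\thT_1}$ if $\thT_0=\thone$.

It suffices to check such a universal property on invertible 2-cells and isomorphisms of models.
The general case follows on replacing $\catB$ by its arrow category $\catB\downarrow\catB$.

\section{Subspaces}\label{sec:Subspaces}

In this section we describe the result of inverting a monic in an arbitrary AU.
We cannot use sheaves, since sheafification needs universal quantifiers and transfinite iteration.
Instead we use fractions.

\subsection{Fractions}\label{sec:Fractions}

For $\Phi\subseteq N\times Q$ we write $\Phi^+(n,x)$ for $\Phi(n+1,x)$.

\begin{definition}\label{def:Density}
  A \emph{density} on an AU $\catE$ is a class $\den$ of monics, called \emph{dense}, with the following properties.
  \begin{enumerate}
  \item[(D1)]
    Isomorphisms are dense, and so are composites of dense monics.
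  \item[(D2)]
    Pullbacks and binary coproducts of dense monics are dense.
  \item[(D3)]
    If $P\mono Q$ is dense, $e\colon Q\to Q'$ is epi, and $P'\subseteq Q'$ contains the image of $P$, then $P'\mono Q'$ is dense.
  \item[(D4)]
    If $\Phi\subseteq N\times Q$ is such that $\Phi(0,x)$ holds identically and $\Phi\wedge\Phi^+\mono\Phi$ is dense, then $\Phi\mono N\times Q$ is dense.
  \end{enumerate}
\end{definition}

\begin{proposition}\label{prop:Fractions}
  For each density $\den$ there is an AU-functor $L\colon\catE\to\catE[\den^{-1}]$, the identity on objects, with these properties.
  \begin{enumerate}
  \item
    $L$ inverts a monic iff it is dense.
  \item
    Every subobject of $LX$ is $LP$ for some $P\subseteq X$, and every morphism has the form $(Lr_2)(Lr_1)^{-1}$.
    The category $\catE[\den^{-1}]$ is the category of fractions for the morphisms that $L$ inverts.
  \item
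    Composition with $L$ is an equivalence from $\AU(\catE[\den^{-1}],\catB)$ to the full subcategory of $\AU(\catE,\catB)$ on the functors that invert $\den$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Say that a finite family of morphisms into $X$ covers $X$ if its joint image is dense.
  By (D1)--(D3) these covers form a Grothendieck pretopology.
  Let $L$ be the Yoneda embedding followed by sheafification.
  It preserves finite limits, and it makes a family jointly epi iff the sieve generated is covering~\cite[III.7]{MM92}.
  Hence $L$ is a pretopos functor, and it satisfies~(1).
  Let $\catF=\catE[\den^{-1}]$ have the objects of $\catE$, and the sheaf morphisms $LX\to LY$ as its morphisms.

  Given $f\colon LX\to LY$, there are a finite cover $(u_i)$ of $X$ and morphisms $g_i$ with $f\circ Lu_i=Lg_i$.
  If $R\subseteq X\times Y$ is the joint image of the pairs $\langle u_i,g_i\rangle$, then $LR$ is the graph of $f$.
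  Thus $f=(Lr_2)(Lr_1)^{-1}$ for the projections $r_1,r_2$ of $R$.
  The image of $f$ is $L(\exists x.\,R)$, and the equalizer of $f$ and $f'$ is $L(\exists y.\,R\wedge R')$.
  So $\catF$ is closed, among sheaves, under finite limits, finite coproducts and images.
  The morphisms inverted by $L$ admit a calculus of right fractions, and include the equalizer of any $g,g'$ with $Lg=Lg'$.
  This proves~(2).

  \emph{Induction holds in $\catF$ for $LN$.}
  Suppose $L\Phi\subseteq LN\times LQ$ satisfies the base case and the induction step.
  Replacing $\Phi$ by $\Phi\vee(n=0)$ does not change $L\Phi$, so we may assume that $\Phi(0,x)$ holds in $\catE$.
  The step says that $\Phi\wedge\Phi^+\mono\Phi$ is dense, and (D4) gives the conclusion.

  \emph{Quotients.}
  Suppose $R\subseteq X\times X$ and $LR$ is an equivalence relation.
  Let $Z$ be the object of $\catE$ comprising the lists $(t_0,\ldots,t_n)$ whose consecutive entries are related by $R$ or its converse.
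  Induction in $\catF$, with parameter object $LZ$, shows $LR(t_0,t_i)$ for $i\leq n$.
  Hence $LR=LR^{*}$, where $R^{*}$ is the equivalence relation generated by $R$ in $\catE$, and $L(X/R^{*})$ is the required quotient.
  Thus $\catF$ is a pretopos.

  \emph{Lists.}
  Take recursion data $y\colon LB\to LY$ and $g\colon LA\times LY\to LY$, with graphs $LR_y$ and $LR_g$.
  Working in $\catE$, write a list $l$ as $[a_n,\ldots,a_1]$ and its tails as $l_i=[a_i,\ldots,a_1]$.
  A \emph{run} for $(l,b)$ is a list $(z_0,\ldots,z_n)$ such that $R_y(b,z_0)$, and $R_g(a_i,z_{i-1},z_i)$ for $1\leq i\leq n$.
  Let $\rho(l,b,z)$ say that some run ends in $z$. Then
  \[
    R_y(b,z)\vdash\rho([\,],b,z),\qquad
    \rho(l,b,z)\wedge R_g(a,z,z')\vdash\rho(a:l,b,z').
  \]
  In $\catF$, induction on $i$ gives $\exists z.\,L\rho(l_i,b,z)$, so $L\rho$ is total.
  Taking as parameter a pair of runs $z,z'$ for the same $(l,b)$, induction gives $z_i=z'_i$, so $L\rho$ is single-valued.
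  It is therefore the graph of a morphism, which satisfies the recursion equations by the two sequents.
  Any two solutions agree on $(l_i,b)$, again by induction on $i$.
  Hence $L(\List A)$ is a parametrized list object, and $L$ is an AU-functor.

  For~(3), suppose $F$ inverts $\den$.
  Then $LP\leq LP'$ implies $FP\leq FP'$.
  So, if $LR$ is the graph of $f$, then $FR$ is the graph of a morphism $\bar Ff$ that depends only on $f$.
  Composition and all the AU structure of $\catF$ are images under $L$ of constructions that $F$ preserves, and so $\bar F$ is an AU-functor with $\bar FL=F$.
  Composition with $L$ is full and faithful by~(2).
\end{proof}

\subsection{Derivations}\label{sec:Derivations}

Fix a monic $m\colon U\mono V$ in $\catE$.
We think of it as a family of axioms $U(v)$, indexed by $v\in V$.

\begin{definition}\label{def:Derivation}
  A \emph{$k$-derivation} of $P\mono Q$ from $m$ is a subobject $D\subseteq N^k\times Q\times V$ such that
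  \begin{align}
    \top &\vdash P(x)\vee\exists\alpha,v.\,D(\alpha,x,v), \tag{a}\\
    D(\alpha,x,v)\wedge U(v) &\vdash P(x)\vee\exists\beta<\alpha.\,\exists v'.\,D(\beta,x,v'). \tag{b}
  \end{align}
\end{definition}

Read $D(\alpha,x,v)$ as saying that, at rank $\alpha$, the proof of $P(x)$ appeals to the axiom $U(v)$.
Once that axiom is granted, the proof either finishes or continues at a lower rank.
Note that the derivation is an object of $\catE$, and that (a) and (b) hold there before anything has been inverted.

\begin{theorem}\label{thm:Subspace}
  The monics that have a $k$-derivation from $m$, for some $k$, form a density $\den_m$.
  An AU-functor inverts $m$ iff it inverts $\den_m$.

  Hence $\catE[m^{-1}]=\catE[\den_m^{-1}]$ is the universal AU in which $m$ is inverted, and a monic of $\catE$ becomes invertible there iff it has a $k$-derivation for some $k$.
\end{theorem}
\begin{proof}
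  The monic $m$ has the $0$-derivation $x=v$.
  Conversely, AU-functors preserve derivations.
  If $m$ is invertible, then Lemma~\ref{lem:Descent} applies to $\exists v.\,D(\alpha,x,v)$ by~(b), and so $P=Q$ by~(a).
  It remains to check Definition~\ref{def:Density}.
  We can always increase $k$ by prefixing $0$ to the ranks.

  (D1) An isomorphism has the empty derivation.
  If $D$ and $D'$ are $k$-derivations of $P\mono P'$ and $P'\mono Q$, then $(\{0\}\times D)\cup(\{1\}\times D')$ is a $(k+1)$-derivation of $P\mono Q$.
  Indeed, wherever (a) or (b) for $D'$ concludes $P'(x)$, we can continue with (a) for $D$.

  (D2), (D3) Take the pullback, coproduct or image of the given derivations.

  (D4) Let $D$ be a $k$-derivation of $\Phi\wedge\Phi^+\mono\Phi$, and write $\Theta(i,x)$ for $\exists\alpha,v.\,D(\alpha,(i,x),v)$.
  By~(a) we have $\Phi(i,x)\vdash\Phi(i+1,x)\vee\Theta(i,x)$.
  Induction on $l$, in $\catE$, now gives
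  \begin{equation}\label{eq:Search}
    \Phi(i,x)\vdash\Phi(i+l,x)\vee\exists i'.\,(i\leq i'<i+l\wedge\Theta(i',x)).
  \end{equation}
  Define $D'\subseteq N^{k+1}\times(N\times Q)\times V$ by
  \[
    D'((l,\alpha),(n,x),v)\;\equiv\;\exists i.\,(i+1+l=n\wedge D(\alpha,(i,x),v)).
  \]
  We show that $D'$ derives $\Phi\mono N\times Q$.
  Condition~(a) is~\eqref{eq:Search} with $i=0$ and $l=n$.
  For~(b), assume $i+1+l=n$, $D(\alpha,(i,x),v)$ and $U(v)$.
  By (b) for $D$ there are two cases.
  In one, $D(\beta,(i,x),v')$ with $\beta<\alpha$, and we have the lower rank $(l,\beta)$.
  In the other, $\Phi(i+1,x)$.
  Then~\eqref{eq:Search} gives either $\Phi(n,x)$, or $\Theta(i',x)$ with $i<i'<n$.
  The latter provides a rank with first component $n-i'-1<l$.
\end{proof}

The proof of (D4) shows where $\omega^\omega$ comes from.
Each use of induction multiplies the height by $\omega$, and a finitary proof uses induction only finitely often.

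\section{Sites}\label{sec:Sites}

We now show that any context extension can be dealt with in two steps: first take presheaves, then invert a monic.

\subsection{Presheaves}\label{sec:Presheaves}

Let $C$ be an internal category in an AU $\catA$.
The category $\Psh_{\catA}(C)$ of internal presheaves is an AU, with its structure calculated in $\catA/C_0$.
For the pretopos structure this is standard.
The action on a presheaf $P$ is a morphism between two pullbacks of $P$ to $C_1$, and pullback preserves list objects, so the action extends to the list object of $P$ in $\catA/C_0$.
Recursion from equivariant data is equivariant, by uniqueness.

It follows that the constant presheaf functor $\Delta\colon\catA\to\Psh_{\catA}(C)$ is an AU-functor.
So is restriction along an internal functor, and so is the functor $\Psh_{\catA}(C)\to\Psh_{\catB}(pC)$ induced by $p\colon\catA\to\catB$.
The same remarks apply to covariant diagrams.

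\begin{lemma}\label{lem:Filtered}
  If $I$ is a filtered internal category in an AU $\catB$, then $\colim\colon\catB^I\to\catB$ is an AU-functor.
\end{lemma}
\begin{proof}
  The colimit of $X$ is its total object modulo the equivalence relation $\exists f,g.\,f\cdot x=g\cdot y$.
  The functor is a left adjoint, and the usual proof that it preserves finite limits is in coherent logic.
  It remains to show that the comparison $\colim(\List X)\to\List(\colim X)$ is invertible.

  It is epi by induction on lists, since any two objects of $I$ map to a common one.
  Now take two elements with the same image.
  We may assume that they lie over the same object, and are lists $(x_i)$ and $(y_i)$ of the same length $n$.
  For each $i$, some arrow out of that object identifies $x_i$ with $y_i$.
  By filteredness and induction on $l\leq n$, a single arrow does so for all $i<l$.
  The case $l=n$ shows that the comparison is monic.
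\end{proof}

A covariant diagram $H$ on $C$ is \emph{flat} if its category of elements is cofiltered.
Explicitly, $H$ is inhabited; any two elements have the form $f\cdot h$ and $f'\cdot h$; and, if $f,f'$ are parallel and $f\cdot h=f'\cdot h$, then $h=g\cdot h'$ with $fg=f'g$.
These conditions are coherent.
The Yoneda diagram $Y$, whose total object is $C_1$, is a flat diagram on $\Delta C$ in $\Psh_{\catA}(C)$.

\begin{theorem}\label{thm:Diaconescu}
  For each AU $p\colon\catA\to\catB$ under $\catA$, the functor $F\mapsto FY$ is an equivalence from $\AU_{\catA}(\Psh_{\catA}(C),\catB)$ to the category of flat diagrams on $pC$ in $\catB$.
\end{theorem}
\begin{proof}
  For $H$ flat, let $pP\otimes H$ be the quotient of $pP\times_{pC_0}H$ that identifies $(x\cdot f,h)$ with $(x,f\cdot h)$.
  This is got by restricting $pP$ to the category of elements of $H$ and then taking a filtered colimit.
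  By Lemma~\ref{lem:Filtered}, $P\mapsto pP\otimes H$ is an AU-functor.
  It is under $\catA$, because filtered categories are connected.

  The action of $C$ gives isomorphisms $pY\otimes H\cong H$ and $\Delta P\otimes Y\cong P$.
  Any $F$ under $\catA$ preserves the tensor product, which is a coequalizer of morphisms between pullbacks.
  Applying $F$ to the second isomorphism gives $pP\otimes FY\cong FP$.
  These isomorphisms are natural in $H$, $P$ and $F$, and on constant presheaves the last is the specified one.
  So the two constructions are inverse.
\end{proof}

\begin{lemma}\label{lem:Bundle}
  For each object $Z$ of $\catA$ there is an internal category $C_Z$ such that $\Psh_{\catA}(C_Z)$ classifies objects over $Z$:
  for all $p\colon\catA\to\catB$, we have $\AU_{\catA}(\Psh_{\catA}(C_Z),\catB)\simeq\catB/pZ$.
\end{lemma}
\begin{proof}
  The objects of $C_Z$ are the lists $w$ over $Z$.
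  For each list $\sigma$ of positions in $w$, there is an arrow from $w$ to $\sigma^{*}w=(w_{\sigma(i)})_i$.
  This construction is preserved by $p$, so by Theorem~\ref{thm:Diaconescu} it suffices to show that, in any AU, flat diagrams on $C_Z$ are equivalent to objects over $Z$.

  Given $R\to Z$, take $\List R\to\List Z$ with the action $\sigma^{*}$.
  The first two conditions for flatness follow from the empty list and concatenation.
  For the third, suppose $\sigma^{*}r=\tau^{*}r$.
  Let $\rho$ send each position of $r$ to the least in its class, for the decidable equivalence relation generated by the pairs $(\sigma(i),\tau(i))$.
  Then $\rho^{*}r=r$ and $\rho\sigma=\rho\tau$, as required.
  We recover $R$ as the part over the lists of length one.

  Conversely, let $H$ be flat, and let $R$ be its part over the lists of length one.
  There is a natural equivariant morphism $\kappa\colon H\to\List R$, with $\kappa(h)=([i]^{*}h)_i$.
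  It is epi by induction on lists.
  The empty list is reached because $H$ is inhabited.
  Given $r_0\in R$ and $h$, write $r_0=[i]^{*}e$ and $h=\sigma^{*}e$; then $\kappa((i:\sigma)^{*}e)=r_0:\kappa(h)$.

  Finally, suppose $\kappa(h)=\kappa(h')$, of length $n$.
  We show by induction on $l\leq n$ that we can write $h=\sigma^{*}e$ and $h'=\tau^{*}e$ with $\sigma(i)=\tau(i)$ for $i<l$.
  The base case is the second condition for flatness.
  The step is the third, applied to $[\sigma(l)]^{*}e=[\tau(l)]^{*}e$.
  For $l=n$ we get $h=h'$.
\end{proof}

\subsection{The site of a context extension}\label{sec:SiteOfExt}

\begin{definition}
  A \emph{site} $(C,J)$ in $\catA$ is an internal category $C$ with an internal family $J=(S_i)_{i\in I}$ of sieves, $S_i$ being a sieve on an object $c_i$.
  No closure conditions are imposed on $J$.

  A \emph{model} of the site is a flat diagram $H$ in which every element over $c_i$ has the form $f\cdot h$ with $f\in S_i$.
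\end{definition}

Let $m_J$ be the monic $\sum_iS_i\mono\sum_iC(-,c_i)$ in $\Psh_{\catA}(C)$.
A flat diagram is a model iff tensoring with it inverts $m_J$.
By Theorems~\ref{thm:Subspace} and~\ref{thm:Diaconescu}, the models are therefore classified by
\[
  \pres{\catA}{C,J}=\Psh_{\catA}(C)[m_J^{-1}].
\]

\begin{theorem}\label{thm:Sites}
  Let $\thT_0\subset\thT_1$ be a context extension, and $M$ a model of $\thT_0$ in an AU $\catA$.
  Then there is a site $(C,J)$ in $\catA$ such that $\pres{\catA}{C,J}$ classifies $\thT_1/M$.
  Moreover, $\Psh_{\catA}(C)$ is got from $\catA$ by finitely many applications of Lemma~\ref{lem:Bundle}.

  In particular, $\AUpres{\thT}\simeq\pres{\catA_0}{C,J}$ for some site in the initial AU.
\end{theorem}
\begin{proof}
  We show by induction on the simple extensions~\cite[Section~4.1]{Vic19} that there is a classifier $\catE[m^{-1}]$, with $\catE$ got from $\catA$ by applications of Lemma~\ref{lem:Bundle}.
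  We start with $\catE=\catA$ and $m$ an identity.
  Note that inverting several monics is equivalent to inverting their coproduct.
  \begin{itemize}
  \item
    Adding a universal changes the category of models only up to equivalence.
  \item
    For a primitive node, adjoin to $\catE$ an object over $1$.
  \item
    For a primitive edge, let its ends be interpreted generically as $LX$ and $LY$.
    Adjoin to $\catE$ an object $R$ over $X\times Y$.
    Then force $R\to X$ to be invertible, by inverting the monics $\mathrm{im}(R)\mono X$ and $R\mono R\times_XR$ as well as $m$.
  \item
    For a commutativity, invert an equalizer in $\catE[m^{-1}]$.
    By Proposition~\ref{prop:Fractions}(2), it comes from a monic of $\catE$.
  \end{itemize}
  In each case the universal property is immediate for invertible 2-cells, and this suffices.

  Presheaves on an internal category in $\Psh_{\catA}(C)$ are equivalent to presheaves in $\catA$ on its Grothendieck construction~\cite[C2.5]{Joh02}; this uses only finite limits.
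  Hence $\catE$ has the form $\Psh_{\catA}(C)$.

  Finally, given $m\colon U\mono V$, let $I$ be the total object of $V$, and put $S_i=\{f\mid i\cdot f\in U\}$.
  Then $m_J$ is the pullback of $m$ along an epi, so an AU-functor inverts one iff it inverts the other.
\end{proof}

Conversely, a site is a finite diagram subject to coherent axioms, and so is a model of it.
There is therefore a single context extension whose classifiers are all the AUs $\pres{\catA}{C,J}$.
We call these the \emph{finitely presented} AUs under $\catA$.

\section{Classifying toposes}\label{sec:Toposes}

\subsection{The comparison}\label{sec:Comparison}

Let $m\colon U\mono V$ be a monic in a topos $\catE$.
We define its \emph{one-step operator} $d\colon\Omega\to\Omega$, and its iterates $d_k$, by
\[
  d(p)=p\vee\exists v.\,(U(v)\to p),\qquad
  d_0=d,\qquad
  d_{k+1}(p)=\exists n\in N.\,d_k^{\,n}(p).
\]
They are inflationary and internally monotone, and they act on subobjects compatibly with pullback.
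For the monic $m_J$ of a site, $dP$ adds to a subpresheaf $P\subseteq Q$ those $x\in Q(c)$ for which, for some $f\colon c\to c_i$, all the restrictions of $x$ along $f^{*}S_i$ lie in $P$.
Thus $d$ closes once under the covers.

In a Grothendieck topos we can define $d^{\alpha}$ for all ordinals, taking joins at limits, and then $d_k=d^{\omega^k}$.
The \emph{height} of $P\mono Q$ is the least $\alpha$ with $d^{\alpha}P=Q$, if there is one.
The \emph{closure ordinal} of $m$, or of the site, is the least $\alpha$ with $d^{\alpha+1}=d^{\alpha}$.

\begin{proposition}\label{prop:Height}
  A monic $P\mono Q$ becomes invertible in $\catE[m^{-1}]$ iff $d_kP=Q$ for some $k$.
  In a Grothendieck topos, this says that its height is less than $\omega^\omega$.
\end{proposition}
\begin{proof}
  $\Rightarrow$:
  Let $D$ be a $k$-derivation and $\Phi=\exists v.\,D$.
  By (b),
  \[
    \Phi(\alpha,x)\vdash d\bigl(P(x)\vee\exists\beta<\alpha.\,\Phi(\beta,x)\bigr).
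  \]
  By (a), it suffices to show that any such sequent implies $\Phi(\alpha,x)\vdash d_k(P(x))$.
  This is clear for $k=0$.
  For $k+1$, define $P'$ as in~\eqref{eq:Pprime}.
  The case $k$ gives $\Phi(n,\alpha',x)\vdash d_k(P'(n,x))$, and so $P'(n+1,x)\vdash d_k(P'(n,x))$.
  By induction on $n$ we get $P'(n,x)\vdash d_k^{\,n}(P(x))$.
  Since $\Phi(n,\alpha',x)\vdash P'(n+1,x)$, the claim follows.

  $\Leftarrow$:
  We show that $L$ inverts $P\mono d_kP$ for all $P$.
  For $k=0$, the predicate $U(v)\to P(x)$ is a $0$-derivation.
  For $k+1$, let $\Phi(n,x)=d_k^{\,n}(P(x))$.
  Then $\Phi^+=d_k\Phi$, so $L\Phi^+=L\Phi$.
  Lemma~\ref{lem:Descent}, in $\catE[m^{-1}]$, gives $L\Phi(n,x)\vdash LP(x)$.
\end{proof}

\begin{theorem}\label{thm:Comparison}
  Let $\thT_0\subset\thT_1$ be a context extension, and $M$ a model of $\thT_0$ in a topos $\baseS$.
  Let $d$ be the one-step operator of any site presenting $\thT_1/M$.
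  Then the comparison
  \[
    K\colon\pres{\baseS}{\thT_1/M}\to\baseS[\thT_1/M]
  \]
  is, up to equivalence, the universal inversion of one monic.
  In particular it is essentially surjective.
  The following are equivalent.
  \begin{enumerate}
  \item
    $K$ is an equivalence.
  \item
    $K$ is faithful.
  \item
    $d\circ d_k=d_k$ for some $k$.
  \end{enumerate}
  For $\baseS=\Set$, condition (3) says that the closure ordinal is less than $\omega^\omega$.
\end{theorem}
\begin{proof}
  Let $\catE=\Psh_{\baseS}(C)$ and $m=m_J$, and let $j$ be the least local operator for which $m$ is dense~\cite[A4.5]{Joh02}.
  By Diaconescu's Theorem for toposes~\cite[B3.2.7]{Joh02}, $\Sh_j(\catE)$ classifies models of the site in $\baseS$-toposes.
  These are equivalent to models of $\thT_1/M$.
  So $\baseS[\thT_1/M]=\Sh_j(\catE)$, and $K$ is induced by sheafification.

  Consider the generic $j$-dense monic $m'\colon1\mono\{q\mid j(q)\}$.
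  Its one-step operator is $p\mapsto p\vee\exists q.\,(j(q)\wedge(q\to p))$, which is $j$.
  By Proposition~\ref{prop:Height}, the monics inverted in $\catE[m'^{-1}]$ are exactly the $j$-dense ones.
  Hence the AU-functor $\catE[m'^{-1}]\to\Sh_j(\catE)$ is essentially surjective and is bijective on the subobjects of each object.
  It is faithful by considering equalizers, and full by considering graphs, so it is an equivalence.
  As $m$ is $j$-dense, $K$ is the universal inversion of $Lm'$.

  Thus (1) holds iff $Lm'$ is invertible.
  That follows from (2), since faithful functors reflect epis and AUs are balanced.
  So (1) and (2) are equivalent.

  By Proposition~\ref{prop:Height}, $Lm'$ is invertible iff $j\leq d_k$ for some $k$.
  We have $dj=j$ because $m$ is $j$-dense, and so always $d_k\leq j$.
  Hence (1) implies $d_k=j$, and so (3).
  Conversely, (3) gives $d_id_k=d_k$ for all $i$, by induction.
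  Then $d_k$ is inflationary, internally monotone and idempotent, and so is a local operator.
  Since $m$ is dense for it, $j\leq d_k$.
\end{proof}

\begin{corollary}\label{cor:Embed}
  Every bounded $\baseS$-topos is a finitely presented AU under $\baseS$.
  The AU-functors under $\baseS$ between such toposes are the inverse image functors of geometric morphisms over $\baseS$.
  The bounded $\baseS$-toposes form a full reflective sub-2-category of the finitely presented AUs under $\baseS$, with reflection $K$.
\end{corollary}
\begin{proof}
  Write the topos as $\Sh_j(\Psh_{\baseS}(C))$, and take $J$ to be the family of all $j$-covering sieves.
  Then $m_J$ is the pullback of $m'$ along an epi, so $d=j$ and $K$ is an equivalence.
  For any site, the AU-functors under $\baseS$ from $\pres{\baseS}{C,J}$ to a bounded $\baseS$-topos correspond to the models there.
  So do the geometric morphisms to the classifying topos, and the correspondence is given by composition with $K$.
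\end{proof}

Whether $K$ is an equivalence therefore depends on the presentation, and not only on the topos.
We next examine some presentations that arise in practice.

\subsection{Examples}\label{sec:Examples}

\begin{enumerate}
\item
  \emph{Finite covers.}
  Suppose each sieve $f^{*}S_i$ is finitely generated, as for the usual sites of coherent theories.
  If it is contained in an increasing union of a sequence of sieves, then it is contained in one of them.
  Hence $d\circ d_1=d_1$, and $K$ is an equivalence over any base topos.
\item
  \emph{Ordinals.}
  Let $C$ be an ordinal $\alpha>0$, and cover each $a\in\alpha$ by $\{b\mid b<a\}$.
  A model is an inhabited upper subset of $\alpha$ in which every element has a smaller one.
  The subterminal presheaves are the ordinals $\beta\leq\alpha$, and $d\beta=\beta+1$ for $\beta<\alpha$.
  So $0\mono1$ has height $\alpha$.
  The classifying topos is always degenerate, but $\pres{\Set}{C,J}$ is degenerate iff $\alpha<\omega^\omega$.

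  For $\alpha=\omega^\omega$ the order is primitive recursive, and so the theory is a context with no parameters.
  It has no model in any non-degenerate Grothendieck topos.
  Yet it cannot be refuted in arithmetic logic, even with all of $\Set$ as base.
\end{enumerate}

Our main example is the point-free completion of a metric space $X$~\cite{Vic05}.
A \emph{formal ball} is a pair $(x,\delta)$, with $x\in X$ and radius $\delta$ a positive rational.
We write $(x,\delta)\leq(y,\varepsilon)$ if $\dist(x,y)+\delta\leq\varepsilon$, and $(x,\delta)\Subset(y,\varepsilon)$ if the inequality is strict.
The \emph{ball site} is this poset, with a cover of $b$, for each rational $\eta>0$, by
\[
  S_{b,\eta}=\{c\mid c\Subset b\text{ and $c$ has radius less than }\eta\}.
\]
Its models are the Cauchy filters of formal balls, which are the points of the completion.
Sieves are lower sets of balls, and for a lower set $P$ we have
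\begin{equation}\label{eq:Balls}
  b\in dP\quad\text{iff}\quad S_{b,\eta}\subseteq P\text{ for some }\eta.
\end{equation}
The iteration of $d$ is thus similar to the Ginsburg--Isbell derivatives of a uniform space, whose ranks are studied in~\cite{Hoh84}.

\begin{proposition}\label{prop:Metric}
  Consider the ball site of a non-empty metric space $X$, over $\Set$.
  \begin{enumerate}
  \item
    If every ball in $X$ is totally bounded, then $d^3=d^2$ and $K$ is an equivalence.
    For $X=\mathbb{Q}^n$ with the maximum metric, this holds over every base topos.
  \item
    If no ball is totally bounded, then there are $j$-dense monics $P\mono1$ whose heights exceed any given countable ordinal.
    Hence $K$ is not faithful.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1)
  For a lower set $P$, let $eP=\{b\mid\text{every }c\Subset b\text{ is in }dP\}$.
  This is a lower set with $P\subseteq eP\subseteq d^2P$, so it suffices to show $d(eP)\subseteq eP$.

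  Suppose $S_{b,\eta}\subseteq eP$ and $c=(x,\delta)\Subset b$.
  Choose $\theta>0$ with $3\theta<\eta$ and $(x,\delta+3\theta)\Subset b$, and choose a finite $\theta$-net $(x_i)$ in the open ball of radius $\delta$ about $x$.
  Then $(x_i,3\theta)\in eP$, and so $(x_i,2\theta)\in dP$, with witness $\eta_i$ in~\eqref{eq:Balls}.
  Any $c'\Subset c$ of radius less than $\theta$ has $c'\Subset(x_i,2\theta)$ for some $i$.
  Hence the minimum of $\theta$ and the $\eta_i$ witnesses $c\in dP$.
  For $\mathbb{Q}^n$ this argument is constructive.

  (2)
  We choose balls $b_s$ for the finite sequences $s$ of natural numbers, starting from any ball.
  Given $b_s=(x,\delta)$, there are a rational $\theta_s$ with $0<\theta_s<\delta/2$, and points $x_0,x_1,\ldots$ within $\delta/2$ of $x$ and at least $3\theta_s$ apart.
  Put $b_{sn}=(x_n,\theta_s/(n+1))$, so that $b_{sn}\Subset b_s$.

  Let $T$ be a well-founded tree of such sequences in which every node of rank greater than $\beta$ has infinitely many children of rank at least $\beta$.
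  Its root can have any countable rank $\gamma$.
  Let $P$ be the lower set of those $b$ such that no $s\in T$ has $b_s\leq b$.

  If $s\in T$ has rank at least $\beta$ and $b_s\leq b$, then $b\notin d^{\beta}P$.
  This follows by induction on $\beta$.
  At a successor $\beta+1$, each $S_{b,\eta}$ contains some $b_{sn}$ with $sn$ of rank at least $\beta$, and we apply~\eqref{eq:Balls}.
  So $d^{\gamma}P\neq1$.

  It remains to show $jP=1$.
  Otherwise, since $djP=jP$, we can use~\eqref{eq:Balls} to find balls $c_0\Supset c_1\Supset\cdots$ outside $P$, with radii tending to $0$.
  Choose $s_i\in T$ with $b_{s_i}\leq c_i$.
  The radii of the $b_{s_i}$ tend to $0$, and their centres form a Cauchy sequence.
  Suppose that $s_i$ extends $t$ for all large $i$.
  By the radii, it eventually extends $t$ properly.
  The centres of balls below different children of $t$ are at least $\theta_t$ apart, so eventually $s_i$ extends one fixed child of $t$.
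  Repeating this gives an infinite branch of $T$, which is impossible.
\end{proof}

By Riesz's Lemma, it follows that for a real normed space $K$ is an equivalence iff the dimension is finite.
The same applies to any dense subset of it.
Part~(2) also covers Baire space with its usual ultrametric.

\section{The real line}\label{sec:Reals}

We now return to an arbitrary base AU $\catB$, and use derivations to obtain positive results about $\Con$.

Let $(C,J)$ be the ball site of $\mathbb{Q}$, so that $C$ is the poset of open intervals with rational ends.
We write $\thR$ for the context of its models.
They are equivalent to Dedekind sections in the usual way, a section $(A,B)$ corresponding to the intervals $(p,q)$ with $p\in A$ and $q\in B$.
We have $\pres{\catB}{\thR}=\Psh_{\catB}(C)[m_J^{-1}]$, and ``dense'' will refer to $\den_{m_J}$.

We also use the closed intervals $I=[p,q]$ with $p\leq q$ rational, and write $\bar b$ for the closure of $b$.
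A \emph{partition} of $I$ is a finite set of rationals in $I$ that includes its ends.
Its \emph{pieces} are the closed intervals between consecutive points, or $I$ itself if $p=q$.

The following is an AU form of the Heine--Borel Theorem; compare~\cite{CN96} for formal topology.

\begin{proposition}\label{prop:HB}
  If $P\mono Q$ is dense in $\Psh_{\catB}(C)$, then the following holds in $\catB$.
  For $x\in Q(b)$ and $I\subseteq b$, there is a partition of $I$ each of whose pieces lies in some $c\leq b$ with $x|c\in P$.
\end{proposition}
\begin{proof}
  Let $D$ be a $k$-derivation.
  Since coherent logic in presheaves is calculated stagewise, (a) and (b) hold in $\catB$ at each stage $c$.
  Take $x,b,I$ as parameters, and write $\Psi_0$ for the conclusion.
  Let $\Psi(\alpha)$ be the weaker statement in which each $c$ has either $x|c\in P$, or $D(\beta,x|c,v)$ for some $v$ and some $\beta\leq\alpha$.
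  By~(a) we have $\Psi_0\vee\exists\alpha.\,\Psi(\alpha)$.

  Assume $\Psi(\alpha)$, and consider a piece whose $c$ is of the second kind.
  Here $v$ is a pair $(b',\eta)$ with $c\leq b'$.
  Subdivide the piece so that each part lies in some $c'\Subset c$ of radius less than $\eta$.
  Then $U(v)$ holds at stage $c'$.
  By~(b), either $x|c'\in P$, or $D(\beta',x|c',v')$ with $\beta'<\alpha$.
  Using finite choice, and taking the largest $\beta'$ if there are any, we get $\Psi_0\vee\exists\alpha'<\alpha.\,\Psi(\alpha')$.
  Now apply Lemma~\ref{lem:Descent}.
\end{proof}

In the other direction, suppose that for each $x\in Q(b)$ we can find an $\eta$ such that $x|c\in P$ for all $c\in S_{b,\eta}$.
This means that there is a predicate $W(x,b,\eta)$ in $\catB$ for which the two corresponding sequents hold.
Then $P\mono Q$ is dense, for the subpresheaf generated by the pairs $(x,(b,\eta))$ in $W$ is a $0$-derivation.

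We use these facts to describe $\pres{\catB}{\thR}$ by sections over closed intervals, a classical device in sheaf theory.
Let $\thK$ be the context whose models are the presheaves $G$ on the closed intervals such that the canonical morphisms
\begin{equation}\label{eq:KSheaf}
  G[p,r]\to G[p,q]\times_{G[q,q]}G[q,r]\quad(p\leq q\leq r),
  \qquad
  \colim_{b\supseteq I}G(\bar b)\to G(I)
\end{equation}
are invertible.
Each model $G$ gives a presheaf $uG$ on $C$, with $uG(b)=G(\bar b)$.

\begin{proposition}\label{prop:KSheaves}
  The functor $Lu\colon\Mod{\thK}{\catB}\to\pres{\catB}{\thR}$ is an equivalence, pseudonatural in $\catB$.
\end{proposition}
\begin{proof}
  Pseudonaturality is clear.
  For a presheaf $P$ on $C$, let $P^{\flat}(I)=\colim_{b\supseteq I}P(b)$ be the germs at $I$.
  Let $aP(I)$ be the colimit, over the partitions of $I$, of the objects of lists that comprise one germ at each piece, neighbours having the same germ at their common end.
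  To restrict to $I'\subseteq I$, first refine the partition to include the ends of $I'$.

  \emph{$aP$ is a model of $\thK$.}
  The first condition in~\eqref{eq:KSheaf} holds by concatenation.
  The second morphism is epi because the first and last germs extend beyond the ends of $I$.
  It is monic because two elements that agree on $I$ have the same germs at its ends, and so agree slightly beyond them.

  \emph{$auG\cong G$.}
  The second condition in~\eqref{eq:KSheaf} gives $(uG)^{\flat}\cong G$.
  The first then shows, by induction along a partition, that each matching list comes from a unique element of $G(I)$.

  \emph{$LuaP\cong LP$.}
  There are natural morphisms $P\leftarrow uP^{\flat}\to uaP$.
  For each we show, using the remark before the proposition, that its image is dense and that the diagonal is dense in its kernel pair.
  For the left one, an element of $P(b)$ has a germ at every $\bar c\subseteq b$, and two germs at $\bar b$ that agree on $b$ agree at every such $\bar c$.
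  For the right one, take a matching list on $\bar b$.
  Its neighbouring germs agree on an open interval about their common end.
  Hence its restriction to any sufficiently small $\bar c$ comes from a single germ.
  Similarly, two germs at $\bar b$ that agree at every piece agree on open intervals about the pieces, and so at every sufficiently small $\bar c$.

  \emph{If $L$ inverts $f\colon P\to Q$, then so does $a$.}
  Take two elements of $aP(I)$ with the same image.
  After refinement, on each piece they are represented by an element of $P\times_QP$ over a surrounding open interval.
  Proposition~\ref{prop:HB}, for the dense monic $P\mono P\times_QP$, gives a further refinement on which they agree.
  So $af$ is monic.
  Now take an element of $aQ(I)$.
  Proposition~\ref{prop:HB}, for the image of $f$, gives a refinement on which each germ lifts to $P$.
  The lifts match at common ends $q$, since $af$ is monic at $[q,q]$.
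  So $af$ is epi.

  By Proposition~\ref{prop:Fractions}(2), $a$ factors through $L$.
  The two isomorphisms show that the factorization is inverse to $Lu$.
\end{proof}

The next result is an arithmetic counterpart of the exponentiability of the topos of sheaves on the reals~\cite{JJ82}.

\begin{theorem}\label{thm:Exp}
  For each context $\thT$ there is a context $\thT^{\thR}$ with equivalences
  \[
    \Con(\thU\times\thR,\thT)\simeq\Con(\thU,\thT^{\thR}),
  \]
  pseudonatural in $\thU$.
\end{theorem}
\begin{proof}
  By~\cite[Section~9]{Vic19}, $\Con(\thU,\thT)\simeq\Mod{\thT}{\AUpres{\thU}}$.
  Also, $\AUpres{\thU\times\thR}$ is equivalent to $\pres{\catB}{\thR}$ for $\catB=\AUpres{\thU}$, since both classify pairs of models.
  So it suffices to construct $\thT^{\thR}$ with
  \[
    \Mod{\thT^{\thR}}{\catB}\simeq\Mod{\thT}{\pres{\catB}{\thR}},
  \]
  pseudonaturally in $\catB$.
  We use induction on $\thT$, starting with $\thone^{\thR}=\thone$.

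  Adding a universal needs no change.
  For a primitive node, take $\thT^{\thR}\times\thK$ and use Proposition~\ref{prop:KSheaves}.
  Next, that proposition shows that each node of $\thT$ gives a pseudonatural functor $\Mod{\thT^{\thR}}{\catB}\to\Mod{\thK}{\catB}$.
  By Lemma~\ref{lem:Classify} and the Yoneda Lemma, this is induced by a model of $\thK$ in $\AUpres{\thT^{\thR}}$, and hence by a context map $\thT^{\thR}\to\thK$.
  In the same way each edge gives a 2-cell.
  For a primitive edge we now take the inserter of two such maps, and for a commutativity the equifier of two 2-cells.
  These are constructed in~\cite[Section~8.3]{Vic19} by adjoining, respectively, a homomorphism between the two $\thK$-models and an equation between the two homomorphisms.
  They therefore have the required models in every $\catB$.
\end{proof}

\section{Stronger axioms}\label{sec:Laws}

The second example in Section~\ref{sec:Examples} could be dealt with by adding descent along $\omega^\omega$ to the axioms for AUs.
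We now determine how far such additions can go.

A \emph{law} is a context $\thT$ together with a monic $n$ in $\AUpres{\thT}$.
An AU $\catB$ \emph{satisfies} it if every AU-functor $\AUpres{\thT}\to\catB$ inverts $n$.
Thus a law is a rule with finitely many premisses and a conclusion, all expressible in the language of AUs.
It is \emph{valid} if all Grothendieck toposes satisfy it, and an AU is \emph{lawful} if it satisfies all valid laws.

Recall that $\ock$ is the least non-recursive ordinal.
The ordinals below it are closed under sum and product, and each is bounded by the type of a primitive recursive well-ordering of $\mathbb{N}$.
We shall also use Spector's boundedness theorem in the following form~\cite[Chapter~2]{Mos74}.
If an operator on subsets of $\mathbb{N}$ is given by a positive arithmetical formula, and its least fixed point is arithmetical, then that fixed point is reached at a stage below $\ock$.

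\begin{theorem}\label{thm:Laws}
  Let $m$ be a monic in a Grothendieck topos $\catE$, and let $\den$ be the class of monics of height less than $\ock$.
  Then $\den$ is a density, and $\catE[\den^{-1}]$ is universal among the lawful AUs under $\catE$ in which $m$ is inverted.
\end{theorem}
\begin{proof}
  Heights add under composition, and the operations in (D2) and (D3) do not increase the largest height.
  In (D4), suppose $\Phi\wedge\Phi^+\mono\Phi$ has height $\alpha$.
  Then $\Phi(i,-)\leq d^{\alpha}\Phi(i+1,-)$ for each numeral $i$, so $\Phi(i,-)\mono Q$ has height at most $\alpha\cdot i$.
  Hence $\Phi\mono N\times Q$ has height at most $\alpha\cdot\omega$.
  Thus $\den$ is a density, and it contains $m$.

  \emph{An AU-functor to a lawful AU, if it inverts $m$, inverts $\den$.}
  Let $P\mono Q$ have height $\alpha<\ock$.
  Take a primitive recursive well-ordering $\prec$ of type at least $\alpha$, and write $|i|$ for the type of the predecessors of $i$.
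  Lemma~\ref{lem:Descent}, with $(N,\prec)$ in place of $N^k$, is a law.
  It is valid by external transfinite induction.
  Define $D\subseteq N\times Q\times V$, for each numeral $i$, by
  \[
    D(i,x,v)\;\equiv\;\bigl(U(v)\to d^{|i|}(P(x))\bigr).
  \]
  By induction on $\beta$, we have $d^{\beta}(p)=p\vee\bigvee_{\gamma<\beta}\exists v.\,(U(v)\to d^{\gamma}(p))$.
  So $D$ satisfies (a) and (b) for $\prec$, and we conclude as in Theorem~\ref{thm:Subspace}.

  \emph{$\catE[\den^{-1}]$ is lawful.}
  Take a valid law $(\thT,n)$ and an AU-functor $G'\colon\AUpres{\thT}\to\catE[\den^{-1}]$.
  By Theorem~\ref{thm:Sites}, we can write $\AUpres{\thT}$ as $\catE_0[m_0^{-1}]$, with $\catE_0=\Psh_{\catA_0}(C)$.
  Then $n$ comes from a monic $n_0\colon P_0\mono Q_0$ in $\catE_0$.

  By Proposition~\ref{prop:Fractions}(2), every object over $LZ$ is isomorphic to the image under $L$ of an object over $Z$.
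  Now $\catE_0$ is got from the initial AU by applications of Lemma~\ref{lem:Bundle}.
  Lifting one step at a time, we get $G\colon\catE_0\to\catE$ such that $LG$ is isomorphic to the restriction of $G'$.
  Hence $Gm_0$ is in $\den$, say of height $\alpha$.
  We must show that $Gn_0$ is in $\den$.

  Write $\iota$ for the AU-functor $\catA_0\to\Set$, and for the induced one from $\catE_0$ to $\catE_1=\Psh_{\Set}(\iota C)$.
  By Theorem~\ref{thm:Diaconescu} and its classical form, $G\cong g^{*}\iota$ for some geometric morphism $g\colon\catE\to\catE_1$.
  Let $d'$ be the one-step operator for $\iota m_0$.
  The law holds in the largest subtopos of $\catE_1$ in which $\iota m_0$ is inverted.
  So the iteration of $d'$, starting from $\iota P_0$, reaches $\iota Q_0$.

  The arithmetical subquotients of $\mathbb{N}$, with the arithmetical functions, form an AU, and $\iota$ factors through it by initiality.
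  Hence $d'$ acts on the subpresheaves of $\iota Q_0$ by a positive arithmetical formula.
  By boundedness, $d'^{\gamma}(\iota P_0)=\iota Q_0$ for some $\gamma<\ock$.

  For any subpresheaf $R$ of $\iota Q_0$, the monic $R\mono d'R$ has a $0$-derivation from $\iota m_0$.
  Applying $g^{*}$ to it, and using the fact that $Gm_0$ has height $\alpha$, we get $g^{*}d'R\leq d^{\alpha}g^{*}R$.
  Since $g^{*}$ preserves unions, it follows by induction that $g^{*}d'^{\beta}R\leq d^{\alpha\cdot\beta}g^{*}R$ for all $\beta$.
  Hence $Gn_0$ has height at most $\alpha\cdot\gamma<\ock$.
\end{proof}

\begin{corollary}
  For the ball site of Baire space, or of any infinite-dimensional normed space, there is a lawful AU under $\Set$ with a model of the site, in which some sequent true in the classifying topos fails.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{thm:Laws} to $m_J$, and use Proposition~\ref{prop:Metric}(2) with the countable ordinal $\ock$.
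\end{proof}

\section{Conclusion}\label{sec:Conc}

The classifying AU and the classifying topos are made from the same presheaves.
They differ only in how far closure under the covers is carried: below $\omega^\omega$ for AUs, below $\ock$ when all valid laws are added, and without bound for toposes.
Thus AUs do contain the theory of Grothendieck toposes over each base, and they give the correct sheaves for finite covers and for Euclidean spaces.
For spaces such as Hilbert space, the arithmetic and the topos-theoretic readings of the same presentation are different.

Two questions remain open.
Theorem~\ref{thm:Laws} concerns new axioms, and we have not treated extensions of AUs by new operations.
Also, Theorem~\ref{thm:Exp} deals only with the real line.
Its proof applies to any context whose classifiers $\pres{\catB}{\thT}$ are, pseudonaturally in $\catB$, the categories of models of a context.
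It would be useful to have an intrinsic characterization of these, corresponding to the continuous categories of~\cite{JJ82}.

\end{document}
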